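\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof of the Bohr radius bound for\\
regular holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Boyd, Ryan and Snigireva that the
homogeneous Bohr radii of a complex Banach lattice yield a sharp lower bound
for the quotient of the radius of regular convergence by the radius of
convergence. One power series shows that the lower and upper bounds are sharp
and that every value between them occurs. We also obtain the applications to
finite dimensional spaces and to $\ell_p$ by elementary means.
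\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\bf Keywords:} Banach lattice; Regular polynomial; Radius of
convergence; Bohr radius.}
\footnotetext{{\bf MSC(2020):} 46G20; 46B42; 32A05.}}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Boyd,
Ryan and Snigireva, \cite[Theorem~4]{BRS}. A regular holomorphic function on a
complex Banach lattice has two radii of convergence at each point, according as
its Taylor coefficients are measured in the supremum norm or in the regular
norm. The theorem gives the best possible comparison of these radii in terms of
the homogeneous Bohr radii of the lattice.

In Section~2 we treat the modulus of a polynomial as its least majorant. A
partition of unity then gives the one lattice inequality that we need, which is
obtained in \cite{BRS} by induction through isomorphisms between lattices of
vector-valued multilinear mappings. In Section~3 the same inequality shows that
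our examples are regularly holomorphic.

The theorem is proved in Section~4. Its inequalities come from the root test,
as they do in \cite{BRS}, and the saving lies in the proof of sharpness. There
are three constructions in \cite{BRS}: one for the upper bound and two for the
lower bound, depending on whether infinitely many Bohr radii vanish.
Intermediate values are then obtained on $\ell_p$ by a connectedness argument.
We keep the idea of summing nearly extremal polynomials, but we normalise them
in the regular norm and use only a subsequence of the degrees. The first change
removes all division by Bohr radii, and the second leaves room for terms that
prescribe the radius of convergence. A single series then covers all of these
cases, on every lattice.

The applications to $\C^n$ and $\ell_p$ rest in \cite{BRS} on estimates for
unconditional basis constants of spaces of polynomials, \cite{DF,DGMMM}. We
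replace these by Cauchy's inequalities at the end of Section~4 and by a Fourier
matrix in Section~5. Finally, in Section~6, which is not needed for the main
theorem, we shorten the proof that the two radii agree for orthogonally
additive functions. No result of \cite{BRS} is used in our proofs.

Standard facts on holomorphic functions may be found in \cite{Dineen} and
those on Banach lattices in \cite{Sch}.

\section{Majorants of regular polynomials}

Throughout, $E$ is a non-zero complex Banach lattice with positive cone $E_+$,
and polynomials and multilinear forms are continuous and scalar-valued. By
Kakutani's theorem, the ideal $E_x$ generated by a non-zero $x\in E_+$ can be
identified, as a complex vector lattice, with a space $C(K)$, so that $x$
becomes the constant function $1$ \cite[II.7, II.11]{Sch}.

We write $P=\widehat A$ for the $m$-homogeneous polynomial generated by a
symmetric $m$-linear form $A$, and $\|P\|$ for its supremum norm on the unit
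ball. The form $A$ is \emph{positive} if it is non-negative on $E_+^m$. Both
$A$ and $P$ are called \emph{regular} if the real and imaginary parts $A_0,A_1$
of $A$, taken on real arguments, are differences of positive symmetric forms.
The real regular symmetric forms make up a Dedekind complete vector lattice
\cite{BB}, and one sets
$$
|A|=\sup_\theta\,(A_0\cos\theta+A_1\sin\theta),\qquad
|P|=\widehat{|A|},\qquad \|P\|_r=\|\,|P|\,\|.
$$
Let us call a positive symmetric form $B$ a \emph{majorant} of $A$ if
$$
|A(x_1,\dots,x_m)|\le B(x_1,\dots,x_m)\qquad\text{for all }x_1,\dots,x_m\in E_+.
$$
This says exactly that $B\ge A_0\cos\theta+A_1\sin\theta$ for every $\theta$.
Thus $A$ is regular if and only if it has a majorant, and $|A|$ is then its
least majorant.

\begin{lemma}[cf.\ \cite{BRS}, Proposition~4]\label{major}
If $B$ is a majorant of $A$, then
$$
|A(z_1,\dots,z_m)|\le B(|z_1|,\dots,|z_m|)\qquad\text{for all }z_1,\dots,z_m\in E.
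$$
\end{lemma}

\begin{proof}
A non-zero $z\in E$ is a unimodular function in $E_{|z|}=C(K)$. Given
$\varepsilon>0$, take a finite partition of unity $(u_j)$ subordinate to open
sets on which $z$ oscillates by at most $\varepsilon$, and let $\lambda_j$ be a
value of $z$ on the $j$th set. Then $w=\sum_j\lambda_ju_j$ satisfies
$|z-w|\le\varepsilon|z|$, while $|\lambda_j|=1$, $u_j\ge0$ and
$\sum_ju_j=|z|$. Approximate each $z_k$ by such a vector $w_k$. Expanding by
multilinearity gives $|A(w_1,\dots,w_m)|\le B(|z_1|,\dots,|z_m|)$, and we let
$\varepsilon\to0$.
\end{proof}

Taking $A=B$, we see that the norm of a positive polynomial can be computed on
positive vectors. Hence, for every majorant $B$ of $A$,
\begin{equation}\label{norms}
|P(z)|\le|P|(|z|)\qquad\text{and}\qquad\|P\|\le\|P\|_r\le\|\widehat B\|.
\end{equation}

\section{Power series and regular holomorphy}

Let $f$ be holomorphic on an open set $U\subset E$, with Taylor series
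$f(a+z)=\sum_mP_m(z)$ at $a\in U$. The \emph{radius of convergence} $r(f,a)$
and, when every $P_m$ is regular, the \emph{radius of regular convergence}
$|r|(f,a)$ are given by
$$
\frac1{r(f,a)}=\limsup_m\|P_m\|^{1/m},\qquad
\frac1{|r|(f,a)}=\limsup_m\|P_m\|_r^{1/m}.
$$
Following \cite{BRS}, we call $f$ \emph{regularly holomorphic} on $U$ if, at
every $a\in U$, the $P_m$ are regular and $|r|(f,a)>0$. This is a condition at
every point, and we verify it by the classical method of majorants. Recall that
a set $V$ is \emph{solid} if $z\in V$ and $|w|\le|z|$ imply $w\in V$. Balls
centred at the origin are solid.

\begin{lemma}\label{series}
Let $P_m$ be a regular $m$-homogeneous polynomial for each $m\ge1$. If
$G=\sum_m|P_m|$ converges locally uniformly on a solid open set $V$, then
$g=\sum_mP_m$ is regularly holomorphic on $V$.
\end{lemma}

\begin{proof}
By (\ref{norms}), the series for $g$ also converges locally uniformly on $V$.
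So both sums are holomorphic and may be differentiated term by term. Write
$P_m=\widehat{A_m}$. The $k$th Taylor coefficients of $g$ at $z\in V$ and of
$G$ at $|z|$ are generated by the $k$-linear forms
$$
\sum_{m\ge k}\binom mk A_m(z^{m-k},\,\cdot\,)\qquad\text{and}\qquad
\sum_{m\ge k}\binom mk|A_m|(|z|^{m-k},\,\cdot\,).
$$
By Lemma~\ref{major} the second is a majorant of the first. Hence the first is
regular, and (\ref{norms}) gives $|r|(g,z)\ge r(G,|z|)>0$.
\end{proof}

\section{Bohr radii and the two radii of convergence}

Bohr \cite{Bohr} proved that if a power series is bounded by $1$ on the unit
disc, then the sum of the moduli of its terms is at most $1$ on the disc of
radius $1/3$. Defant, Garc\'{\i}a and Maestre \cite{DGM} studied the
corresponding radius for $m$-homogeneous polynomials in several variables. Its
extension to Banach lattices in \cite{BRS} is the largest number $K_m(B_E)$
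such that $K_m(B_E)^m\|P\|_r\le\|P\|$ for all regular $m$-homogeneous $P$.
Equivalently,
\begin{equation}\label{bohr}
K_m(B_E)=\inf\bigl\{\|P\|^{1/m}:\ P\text{ regular and $m$-homogeneous},\
\|P\|_r=1\bigr\}.
\end{equation}
This number lies in $[0,1]$. We use the conventions $0\cdot\infty=0$ and
$R/0=\infty$ for $R>0$.

\begin{theorem}[cf.\ \cite{BRS}, Theorem~4]\label{main}
Let $E$ be a complex Banach lattice and let $\kappa=\liminf_mK_m(B_E)$.
\begin{enumerate}
\item[(a)] If $f$ is regularly holomorphic on an open set $U\subset E$ and
$a\in U$, then
$$
\kappa\,r(f,a)\le|r|(f,a)\le r(f,a).
$$
\item[(b)] Both bounds are sharp at every point. Indeed, for all $a\in E$,
$R>0$ and $t\in[\kappa,1]$ there is a regularly holomorphic function $f$ on the
open ball $B(a,R)$ with $|r|(f,a)=R$ and $r(f,a)=R/t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The Taylor coefficients of $f$ at $a$ satisfy
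$$
K_m(B_E)\,\|P_m\|_r^{1/m}\le\|P_m\|^{1/m}\le\|P_m\|_r^{1/m}.
$$
These sequences are bounded, and taking upper limits gives
$\kappa/|r|(f,a)\le1/r(f,a)\le1/|r|(f,a)$, which is (a).

(b) Let $\varphi$ be a positive linear functional of norm one, and let
$S\subset\N$ be an infinite set, with infinite complement, along which
$K_m(B_E)\to\kappa$. For $m\in S$ use (\ref{bohr}) to choose $P_m$ with
$$
\|P_m\|_r=1,\qquad K_m(B_E)\le\|P_m\|^{1/m}<K_m(B_E)+\frac1m.
$$
For $m\notin S$ put $P_m=(t\varphi)^m$, so that $\|P_m\|=\|P_m\|_r=t^m$. As
$\|P_m\|_r\le1$ for all $m$, Lemma~\ref{series} shows that $g=\sum_mP_m$ is
regularly holomorphic on the open unit ball. Moreover,
$$
\frac1{|r|(g,0)}=\max\{1,t\}=1,\qquad\frac1{r(g,0)}=\max\{\kappa,t\}=t.
$$
Take $f(z)=g((z-a)/R)$.
\end{proof}

Thus the quotient $|r|(f,a)/r(f,a)$ takes every value in $[\kappa,1]$. The
choice $t=1$ gives equality in the upper bound, and $t=\kappa$ gives equality
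in the lower bound when $\kappa>0$. When $\kappa=0$ the lower bound cannot be
an equality, since $|r|(f,a)>0$ by definition, and (b) shows that no positive
constant can replace $\kappa$. As in \cite{BRS}, the examples are power series
on a ball. Since $R$ is arbitrary, they restrict to any prescribed bounded open
set containing $a$.

\medskip
For the applications we use the following familiar formula, cf.\ \cite{GR}. If
$P=\widehat A=\sum_\alpha c_\alpha z^\alpha$ is a finite sum of monomials of
degree $m$ on $\C^n$ or $\ell_p$, then
\begin{equation}\label{mono}
|P|(z)=\sum_\alpha|c_\alpha|z^\alpha.
\end{equation}
Indeed, the form with coefficients $|A(e_{j_1},\dots,e_{j_m})|$ is a majorant
of $A$, and testing on unit vectors shows that it is the least one.

\begin{theorem}[cf.\ \cite{BRS}, Theorem~5]\label{finite}
Let $E$ be $\C^n$ with a norm for which the unit vector basis is
$1$-unconditional. If $f$ is holomorphic near $a\in E$, then
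$|r|(f,a)=r(f,a)$.
\end{theorem}

\begin{proof}
Let $P=\sum_{|\alpha|=m}c_\alpha z^\alpha$ and $\|z\|\le1$. The polydisc
$\{w:|w|\le|z|\}$ lies in the closed unit ball, so Cauchy's inequalities give
$|c_\alpha z^\alpha|\le\|P\|$. There are at most $(m+1)^n$ monomials, and hence
$\|P\|\le\|P\|_r\le(m+1)^n\|P\|$ by (\ref{mono}). Now take $m$th roots.
\end{proof}

\section{The two radii on $\ell_p$}

For $1<p<\infty$ the constant $\kappa$ of $\ell_p$ is zero. This is a
consequence of the estimates of Defant and Frerick \cite{DF}, but one quadratic
form is enough to prove it. The use of Fourier matrices for such purposes goes
back to Littlewood \cite{Littlewood}; for a recent application to monomial
convergence see Wang \cite{Wang}.

\begin{lemma}\label{fourier}
If $1<p<\infty$ and $m\ge2$, then $K_m(B_{\ell_p})=0$.
\end{lemma}

\begin{proof}
Let $1/p+1/q=1$, let $H=(e^{2\pi ijk/n})_{j,k=1}^n$ and put
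$$
Q(z)=\sum_{j,k=1}^nH_{jk}z_jz_k,\qquad P(z)=z_{n+1}^{m-2}\,Q(z).
$$
By (\ref{mono}), $|P|(z)=z_{n+1}^{m-2}(z_1+\dots+z_n)^2$. Evaluating at the
vector $(n^{-1/p},\dots,n^{-1/p},1,0,\dots)$, whose norm is at most $2$, we get
$\|P\|_r\ge2^{-m}n^{2/q}$.

On the other hand, $\|P\|\le\|Q\|$. Let $z\in\C^n$ with $\|z\|_p\le1$. Then
$\|Hz\|_2=\sqrt n\,\|z\|_2$ and $\|Hz\|_\infty\le\|z\|_1\le n^{1/q}$, so
H\"older's inequality gives
\begin{align*}
|Q(z)|&\le\sqrt n\,\|z\|_2^2\le n^{2/q-1/2}&&\text{if }p\ge2,\\
|Q(z)|&\le\|Hz\|_q\le\|Hz\|_\infty^{1-2/q}\|Hz\|_2^{2/q}\le n^{2/q-2/q^2}
&&\text{if }p\le2.
\end{align*}
In either case $\|P\|/\|P\|_r\to0$ as $n\to\infty$.
\end{proof}

Theorem~\ref{main}(b) with $R=t=\tau$ now gives a power series on $\ell_p$ with
$r(f,0)=1$ and $|r|(f,0)=\tau$, for any $\tau\in(0,1)$. This is
\cite[Proposition~12]{BRS}. By shifting coordinates we can even make its sum
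regularly holomorphic everywhere.

\begin{proposition}
Let $1<p<\infty$ and $0<\tau\le1$. There is a regularly holomorphic function
$f$ on the whole of $\ell_p$ with $r(f,0)=1$ and $|r|(f,0)=\tau$.
\end{proposition}

\begin{proof}
For even $m$, shifting and normalising a polynomial from the last proof gives
$P_m$ with $\|P_m\|_r=1$ and $\|P_m\|^{1/m}<1/m$ that involves only finitely
many coordinates $z_j$, all with $j\ge m$. For odd $m$ let
$P_m(z)=(\tau z_m)^m$. Then $\bigl||P_m|(z)\bigr|\le\|(z_j)_{j\ge m}\|_p^m$ for
every $m$. Since tails tend to zero in $\ell_p$, the series $\sum_m|P_m|$
converges uniformly on every ball of radius $1/2$. By Lemma~\ref{series},
$g=\sum_mP_m$ is regularly holomorphic on $\ell_p$. It has $|r|(g,0)=1$ and
$r(g,0)=1/\tau$, so we take $f(z)=g(z/\tau)$.
\end{proof}

\section{The orthogonally additive case}

A function $f$ on $E$ is \emph{orthogonally additive} if $f(z+w)=f(z)+f(w)$
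whenever $|z|\wedge|w|=0$. Like \cite{BRS}, we use the representation theorem
of \cite{BLL,PV} (see also \cite{CLZ}): every orthogonally additive
$m$-homogeneous polynomial on $C(K)$ has the form $z\mapsto L(z^m)$ with
$L\in C(K)'$. The equality of the two norms is deduced from this in \cite{BRS}
by extending to the bidual and taking measurable roots. We use instead the
M\"obius transformation from Harris's proof \cite{Harris} of the Russo--Dye
theorem, which shows that $\|L\|$ can be computed on exponentials, as was known
to Palmer \cite{Palmer}.

We also need the formula of \cite{BB} for the modulus,
\begin{equation}\label{part}
|A|(x_1,\dots,x_m)=\sup\sum_{i_1,\dots,i_m}|A(u^1_{i_1},\dots,u^m_{i_m})|
\qquad(x_k\in E_+),
\end{equation}
where the supremum is over finite decompositions $x_k=\sum_iu^k_i$ in $E_+$. It
holds for complex regular $A$ by the usual argument. The right side is bounded
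by every majorant and, by the Riesz decomposition property, is additive in each
variable, so it defines the least majorant.

\begin{theorem}[cf.\ \cite{BRS}, Theorems~6 and~7]
If $P$ is a regular orthogonally additive $m$-homogeneous polynomial on $E$,
then $\|P\|_r=\|P\|$. If $f$ is regularly holomorphic and orthogonally additive
on $E$, then $|r|(f,a)=r(f,a)$ for every $a\in E$.
\end{theorem}

\begin{proof}
Let $P=\widehat A$ and let $x\in E_+$ have norm one. On $E_x=C(K)$ we have
$A(z_1,\dots,z_m)=L(z_1\cdots z_m)$ for some $L\in C(K)'$. When every $x_k$ is
$x$, the products $u^1_{i_1}\cdots u^m_{i_m}$ in (\ref{part}) form a partition
of unity, and so $|P|(x)\le\|L\|$. It remains to prove that $\|L\|\le\|P\|$.

Let $u\in C(K)$ with $\|u\|_\infty<1$ and put
$u_\lambda=(\lambda+u)/(1+\lambda\bar u)$. The function
$\lambda\mapsto L(u_\lambda)$ is holomorphic near the closed unit disc, so
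$|L(u)|\le|L(u_\lambda)|$ for some $\lambda$ with $|\lambda|=1$. For this
$\lambda$ we have $u_\lambda=\lambda v/\bar v$, where $v=1+\bar\lambda u$ has
positive real part. Hence $u_\lambda=e^{ih}$ for a real $h\in C(K)$. The vector
$w=e^{ih/m}$ has modulus $x$, and therefore
$|L(u)|\le|L(w^m)|=|P(w)|\le\|P\|$. This proves the first assertion.

For the second, let $z,w$ be disjoint. Comparing powers of $\lambda$ in
$f(\lambda z+\lambda w)=f(\lambda z)+f(\lambda w)$ shows that the Taylor
coefficients $P_m$ of $f$ at $0$ are orthogonally additive. In a principal
ideal $C(K)$ containing $a,z,w$ we have $zw=0$, so the representation theorem
gives
$$
P_m(a+z+w)+P_m(a)=P_m(a+z)+P_m(a+w).
$$
Summing over $m$, we find that $z\mapsto f(a+z)-f(a)$ is orthogonally additive.
The same is then true of its Taylor coefficients, and the first assertion
applies to each of them.
\end{proof}

\end{document}
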